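\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate]{leftmargin=1.85em, label=\rm{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\bL}{\mathbf L}

\keywords{Calder\'on-Mityagin couple, interpolation orbit, Sobolev space,
Triebel-Lizorkin space, subquotient of $L^p$}
\subjclass[2020]{Primary 46B70, Secondary 46E35, 46E40}

\begin{document}

\title[Interpolation spaces of Sobolev couples]{The interpolation spaces of
Sobolev couples and subquotients of $L^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

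\begin{abstract}
For $p\ne2$, $(L^p,W^{1,p})$ is the classical example of a couple that is not a
Calder\'on-Mityagin couple. All of its interpolation spaces are described for
$1<p<\infty$, as are those of every couple $(H^{s_0}_p,H^{s_1}_p)$. The place of
the $K$-functional is taken by a family of Triebel-Lizorkin norms $F_p(Z)$, in
which the sequence lattice $Z$ is given by a finite system of linear equations.
For the Sobolev scale as a whole the description is intrinsic: $Z$ ranges over
the lattices with bounded shifts that are subspaces of quotients of $L^p$. An
interpolation space satisfies Strichartz's localization principle if and only if
its norm, on smooth functions, is itself an $F_p(Z)$ norm, and the lattices $Z$
that occur are determined. The description of orbits extends to Sobolev couples
with unequal exponents. An example shows that the $K$-functional and the usual
Triebel-Lizorkin norms of generalized smoothness do not suffice.
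\end{abstract}

\maketitle

\section{Introduction}
Most of the known descriptions of all interpolation spaces of a couple have the
same form. The first, for $(L^1,L^\infty)$, is due to Calder\'on \cite{C} and
Mityagin \cite{M}. Sparr \cite{Sp} treated weighted Lebesgue spaces, Sedaev
\cite{Se} and Ameur \cite{A} treated Hilbert spaces, and Masty{\l}o and Sinnamon
\cite{MS} treated couples built from decreasing functions. In each case the
$K$-functional decides whether one element can be mapped to another. That is,
the couple is a Calder\'on-Mityagin couple.

This approach fails for one of the couples most often met in analysis. If
$p\ne2$ then $(L^p,W^{1,p})$ is not a Calder\'on-Mityagin couple; see Cwikel
\cite{Cw} and \cite[Example 9.2]{PN}. For $p=2$, Mikhailets and Murach \cite{MM}
showed that the Hilbert interpolation spaces of the Sobolev scale are
H\"ormander spaces. We know of no earlier description of the interpolation
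spaces when $p\ne2$.

We give one here. An intermediate space is an interpolation space exactly when
it is monotone with respect to a certain family of Triebel-Lizorkin norms
(Theorem \ref{all}). For the whole Sobolev scale this family is indexed by the
subquotients of $L^p$ that are sequence lattices with bounded shifts (Theorem
\ref{scale}). The interpolation spaces that can be localized are, on smooth
functions, Triebel-Lizorkin spaces themselves (Theorems \ref{TL} and
\ref{local}).

These results have two limitations. For a fixed couple the family is given by
matrices. The intrinsic description by subquotients gives up an arbitrarily
small amount of smoothness at the endpoints, and we do not know whether this
loss is necessary. Also, the family is much larger than the one-parameter family
of $K$-functionals. Proposition \ref{universal} and Example \ref{example}
indicate why.

Scalars are complex, measures are $\sigma$-finite, and $1<p<\infty$ and
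$s_0<s_1$ are fixed. Sequences are indexed by $n\ge0$. We write $e_n$ for the
unit vectors, $\pi_N$ for the projection onto the span $\C^{N+1}$ of
$e_0,\dots,e_N$, and $S^r$, $r\in\Z$, for the shift $(S^ra)_n=a_{n-r}$. Entries
with negative index are zero. A \emph{sequence lattice} $Z$ is given by a norm
on the finitely supported sequences such that $|a|\le|b|$ implies
$\|a\|_Z\le\|b\|_Z$. It is extended to all sequences by
$\|a\|_Z=\sup_N\|\pi_Na\|_Z$. Examples are $\ell^q(w)$, normed by $\|wa\|_q$,
and $\ell^q_s=\ell^q(2^{ns})$.

A \emph{subquotient} is a subspace of a quotient or, equivalently, a quotient of
a subspace. Let $\kappa_p(Z)$ be the supremum over $N$ of the Banach-Mazur
distance from $(\C^{N+1},\|\cdot\|_Z)$ to the class of subquotients of $L^p$
spaces. By Fubini's theorem, an operator between $L^p$ spaces extends with the
same norm to functions with values in an $L^p$ space, and hence to functions
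with values in a subquotient of one. Kwapie\'n \cite{Kw} proved that this
property characterizes subquotients. His theorem is the model for Section
\ref{operators}, although we use only the easy direction just stated.

Fix $\varphi_0\in C_c^\infty(\R^d)$, equal to $1$ for $|\zeta|\le5/4$ and to $0$
for $|\zeta|\ge3/2$. Let
$\varphi_n(\zeta)=\varphi_0(2^{-n}\zeta)-\varphi_0(2^{1-n}\zeta)$ for $n\ge1$,
let $\Delta_n$ be the Fourier multiplier with symbol $\varphi_n$, and let
$\Delta f=(\Delta_nf)_{n\ge0}$. The \emph{Triebel-Lizorkin space} $F_p(Z)$
consists of the tempered distributions for which
\[
\|f\|_{F_p(Z)}=\Big(\int_{\R^d}\|\Delta f(x)\|_Z^p\,dx\Big)^{1/p}
\]
is finite. Thus $F_p(\ell^q_s)=F^s_{p,q}$. Given a family $\mathcal F$ of
sequence lattices, call a space $X$ of distributions
\emph{$\mathcal F$-monotone} if there is a constant $C$ with the following
property. Whenever $f\in X$ and $\|g\|_{F_p(Z)}\le\|f\|_{F_p(Z)}$ for all
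$Z\in\mathcal F$, we have $g\in X$ and $\|g\|_X\le C\|f\|_X$.

We end with the background that will be needed; see \cite{BL,T}. The
\emph{norm} of an operator $T:(X_0,X_1)\to(Y_0,Y_1)$ is the larger of its norms
from $X_j$ to $Y_j$. A Banach space $X$ is \emph{intermediate} if
$X_0\cap X_1\subseteq X\subseteq X_0+X_1$ continuously. It is an
\emph{interpolation space} if, in addition, every operator on the couple maps
$X$ to $X$. The operators of norm at most $1$ are then uniformly bounded on $X$.

The Bessel potential spaces on $\R^d$ are denoted by $H^s_p$, so that
$H^0_p=L^p$ and $H^1_p=W^{1,p}$. The Littlewood-Paley theorem, in the form of
\cite[Theorem 6.4.3]{BL}, states: \emph{For every real $s$,
$H^s_p=F_p(\ell^2_s)$, and $RF=\sum_n(\Delta_{n-1}+\Delta_n+\Delta_{n+1})F_n$
defines a bounded map $R:L^p(\ell^2_s)\to H^s_p$ such that $R\Delta$ is the
identity.} We set
\[
\bH=(H^{s_0}_p,H^{s_1}_p)\quad\text{and}\quad
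\bL(\mu)=(L^p(\mu;\ell^2_{s_0}),L^p(\mu;\ell^2_{s_1})),
\]
and write $\bL(\R^d)$ and $\bL(\Z^d)$ for Lebesgue and counting measure.

For $\chi\in C_c^\infty(\R^d)$ and $l\in\Z^d$ let $\chi_l=\chi(\cdot-l)$. The
localization principle of Strichartz \cite{St} will be used in this form:
\emph{The maps $f\mapsto(\chi_lf)_l$ and $(f_l)\mapsto\sum_l\chi_lf_l$ are
bounded from $H^s_p$ to $\ell^p(H^s_p)$ and from $\ell^p(H^s_p)$ to $H^s_p$,
respectively.} This is clear for integers $s\ge0$, and follows for all $s$ by
duality and complex interpolation.

\section{Operators Between Couples of Vector-Valued Lebesgue Spaces}
\label{operators}

This section supplies the operators used later. We first decide when one
vector-valued function can be mapped to another. Then we find the norms
$L^p(Z)$ that such maps respect.

A \emph{matrix parameter} is a triple $\tau=(A,B,\xi)$, where $A$ and $B$ are
$k\times m$ matrices, for some $k$ and $m$, and $\xi\in\C^k$ is a non-zero vector
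in the range of both. Fix $p_0,p_1\in(1,\infty)$. For a couple $(X_0,X_1)$ and
$x\in X_0+X_1$, put
\[
L(\tau,x)=\inf\Big\{\sum_{l=1}^m\|u_l\|_{X_0}^{p_0}
+\sum_{l=1}^m\|v_l\|_{X_1}^{p_1}:\ u\in X_0^m,\ v\in X_1^m,\ Au+Bv=\xi x\Big\}.
\]
The constraint is a system of $k$ equations in $X_0+X_1$. When $k=m=1$ this is
the power version of the $K$-functional used in \cite{Sp}. The function
$L(\tau,\cdot)$ is convex. Since $\xi$ is in both ranges,
$L(\tau,x_0+x_1)\le c_\tau(\|x_0\|_{X_0}^{p_0}+\|x_1\|_{X_1}^{p_1})$. So it is
bounded on bounded subsets of $X_0+X_1$, and is therefore continuous.

The first lemma is formal. It is the duality between orbits and coorbits of
\cite{AG,J}, arranged in the manner of \cite{Kw,H}. What makes it useful is that
in Lebesgue spaces the functionals can be computed pointwise.

\begin{lemma}\label{orbit}
Let $(X_0,X_1)$ and $(Y_0,Y_1)$ be couples with $Y_0$ and $Y_1$ reflexive. Let
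$x\in X_0+X_1$ and $y\in Y_0+Y_1$. There is a $T:(X_0,X_1)\to(Y_0,Y_1)$, of norm
at most $1$, with $Tx=y$ if and only if $L(\tau,y)\le L(\tau,x)$ for every
matrix parameter $\tau$.
\end{lemma}
\begin{proof}
For necessity, apply $T$ to each $u_l$ and $v_l$.

Let $\mathcal O$ be the set of all $Tx$ with $T$ of norm at most $1$, and suppose
$y\notin\mathcal O$. The balls of $Y_0$ and $Y_1$ are weakly compact in
$Y_0+Y_1$, so by Tychonoff's theorem the set of such $T$ is compact for
pointwise weak convergence. Thus $\mathcal O$ is weakly compact, convex and
balanced. Hence there is a $\psi$ in $V=(Y_0+Y_1)^*$ with
$\psi(y)>\sup_{\mathcal O}|\psi|$.

For $\phi\in V$ let $\|\phi\|_j$ be the norm of its restriction to $Y_j$. Define
a seminorm on the algebraic tensor product $(X_0+X_1)\otimes V$ by
\[
\gamma(z)=\inf\Big\{\sum_l\|x_l\|_{X_0}\|\alpha_l\|_0
+\sum_l\|x'_l\|_{X_1}\|\beta_l\|_1:\
z=\sum_lx_l\otimes\alpha_l+\sum_lx'_l\otimes\beta_l\Big\}.
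\]
Choose a linear functional $b$ with $|b|\le\gamma$ and
$b(x\otimes\psi)=\gamma(x\otimes\psi)$. If $h\in X_j$ then
$|b(h\otimes\phi)|\le\|h\|_{X_j}\|\phi\|_j$. By the Hahn-Banach theorem and
reflexivity there is an element $Th\in Y_j$, of norm at most $\|h\|_{X_j}$, with
$\phi(Th)=b(h\otimes\phi)$ for all $\phi\in V$. Since $V$ separates points, this
identity defines a linear operator $T$ between the couples, of norm at most $1$.
Consequently $\gamma(x\otimes\psi)=\psi(Tx)<\psi(y)$.

Take a representation of $x\otimes\psi$ that witnesses this inequality. By
adding zero terms we may suppose that both sums have $m$ terms and that each
contains $0\otimes\psi$. For $s,t\ge0$, Young's inequality gives
\[
st=\inf_{\lambda>0}\big((\lambda s)^{p_j}+c_j(t/\lambda)^{p_j'}\big),
\qquad c_j=(p_j-1)p_j^{-p_j'}.
\]
So, after moving positive scalars across the tensor signs, we have
\[
\sum_l\|x_l\|_{X_0}^{p_0}+\sum_l\|x'_l\|_{X_1}^{p_1}+D<\psi(y),\quad\text{where}
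\quad D=c_0\sum_l\|\alpha_l\|_0^{p_0'}+c_1\sum_l\|\beta_l\|_1^{p_1'}.
\]
Fix a basis of the span of all the $\alpha_l$ and $\beta_l$. Let the columns of
$A$ and $B$ be the coordinate vectors of the $\alpha_l$ and of the $\beta_l$,
and let $\xi$ be that of $\psi$. Then $\tau=(A,B,\xi)$ is a matrix parameter,
and in either couple $Au+Bv=\xi z$ means that
$\sum u_l\otimes\alpha_l+\sum v_l\otimes\beta_l=z\otimes\psi$. Thus
$L(\tau,x)+D<\psi(y)$. On the other hand, if $Au+Bv=\xi y$ then
\[
\psi(y)=\sum_l\alpha_l(u_l)+\sum_l\beta_l(v_l)
\le\sum_l\|u_l\|_{Y_0}^{p_0}+\sum_l\|v_l\|_{Y_1}^{p_1}+D.
\]
Therefore $L(\tau,y)\ge\psi(y)-D>L(\tau,x)$.
\end{proof}

\begin{theorem}\label{Bochner}
Let $(W_0,W_1)$ be a couple of reflexive spaces, and put $X_j=L^{p_j}(\mu;W_j)$
and $Y_j=L^{p_j}(\nu;W_j)$. For $F\in X_0+X_1$ and $G\in Y_0+Y_1$ the following
are equivalent:
\begin{enumerate}
\item There is a $T:(X_0,X_1)\to(Y_0,Y_1)$, of norm at most $1$, with $TF=G$.
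\item For every matrix parameter $\tau$, with $L$ computed in $(W_0,W_1)$,
\[
\int L(\tau,G(y))\,d\nu(y)\le\int L(\tau,F(x))\,d\mu(x).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
The spaces $Y_j$ are reflexive, so it suffices to show that
$L(\tau,F)=\int L(\tau,F(x))\,d\mu(x)$. A solution of $Au+Bv=\xi F$ is a solution
at almost every point, which gives ``$\ge$''. If $F$ is a sum of simple
functions in $X_0$ and $X_1$, choose an almost optimal constant solution on each
set where $F$ is constant and non-zero. This gives ``$\le$'' for a dense set of
$F$. Both sides are convex in $F$ and bounded on bounded sets, so they are
continuous, and the equality holds for all $F$.
\end{proof}

Until Section \ref{extension} we take $p_0=p_1=p$. With $L$ computed in
$(\ell^2_{s_0},\ell^2_{s_1})$, define
\[
\|a\|_{Z_\tau}=L(\tau,a)^{1/p}.
\]
Because $\xi\ne0$, this is an equivalent norm on $\ell^2_{s_0}$. It is not
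increased by operators of norm at most $1$ on $(\ell^2_{s_0},\ell^2_{s_1})$, so
$Z_\tau$ is a sequence lattice. By its definition it is a quotient of a subspace
of the $\ell^p$-sum of $2m$ Hilbert spaces, and this sum embeds isometrically in
$L^p$ by means of Gaussian variables. Hence
\begin{equation}\label{Ztau}
\kappa_p(Z_\tau)=1\quad\text{and}\quad
\|S^r\|_{Z_\tau\to Z_\tau}\le\max(2^{rs_0},2^{rs_1}),\quad r\in\Z.
\end{equation}

\begin{definition}
A sequence lattice $Z$ is of \emph{matrix type}, with constant $C$, if for each
$N$ there is a matrix parameter $\tau$ such that
$\|a\|_Z\le\|a\|_{Z_\tau}\le C\|a\|_Z$ for all $a\in\C^{N+1}$.
\end{definition}

\begin{lemma}\label{discrete}
For each $F\in L^p(\mu;\C^{N+1})$ there is an $a\in\ell^p(\Z^d;\C^{N+1})$ such
that $\|a\|_{\ell^p(Z)}\le\|F\|_{L^p(Z)}\le2\|a\|_{\ell^p(Z)}$ for every
sequence lattice $Z$.
\end{lemma}
\begin{proof}
Round each non-zero $|F_n(x)|$ down to a power of $2$. The resulting function
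takes countably many non-zero values $b_k$, on sets of finite measure $m_k$.
Put $a_k=m_k^{1/p}b_k$.
\end{proof}

The next theorem identifies the lattices of matrix type. The separation of a
cone of $p$th powers of norms, used in \ref{conv}, goes back to Lindenstrauss
and Pe{\l}czy\'nski \cite{LP}. See also de la Salle \cite{dlS}.

\begin{theorem}\label{mtype}
Let $Z$ be a sequence lattice and let $C\ge1$.
\begin{enumerate}
\item\label{dir} If $Z$ is of matrix type with constant $C$, and
$T:\bL(\mu)\to\bL(\nu)$ has norm at most $1$, then
$\|TF\|_{L^p(Z)}\le C\|F\|_{L^p(Z)}$ for all $F\in L^p(\mu;\ell^2_{s_0})$.
\item\label{conv} Suppose that $\|Ta\|_{\ell^p(Z)}\le C\|a\|_{\ell^p(Z)}$
whenever $T$ has norm at most $1$ on $\bL(\Z^d)$ and
$a,Ta\in\ell^p(\C^{N+1})$ for some $N$. Then $Z$ is of matrix type with constant
$5C$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $M\le N$ and choose $\tau$ for this $N$. By Theorem \ref{Bochner},
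\[
\|\pi_MT\pi_NF\|_{L^p(Z)}\le\|T\pi_NF\|_{L^p(Z_\tau)}
\le\|\pi_NF\|_{L^p(Z_\tau)}\le C\|F\|_{L^p(Z)}.
\]
Since $\pi_NF\to F$ in $L^p(\ell^2_{s_0})$, we may let $N\to\infty$ and then
$M\to\infty$. This proves \ref{dir}.

For \ref{conv}, fix $N$ and let $\Sigma$ be the unit sphere of $Z$ in
$\C^{N+1}$. The functions $\|\cdot\|_{Z_\tau}^p$ form a convex cone $\mathcal K$
in the real space $C(\Sigma)$. Indeed, a block diagonal sum of two parameters
adds these functions, and rescaling $\xi$ rescales them. We must show that
$\mathcal K$ meets the open convex set $\mathcal U=\{\phi:1<\phi<(5C)^p\}$.

If it does not, there is a non-zero real measure $\mu=\mu^+-\mu^-$ on $\Sigma$
with $\int\phi\,d\mu\ge0$ on $\mathcal K$ and $\int\phi\,d\mu\le0$ on
$\mathcal U$. Taking the supremum over $\mathcal U$ gives
\begin{equation}\label{mass}
(5C)^p\mu^+(\Sigma)\le\mu^-(\Sigma).
\end{equation}
Apply Lemma \ref{discrete} to the inclusion $\Sigma\to\C^{N+1}$, with the
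measures $\mu^\pm$, to get sequences $a^\pm$. Positivity on $\mathcal K$ gives
$\|a^-\|_{\ell^p(Z_\tau)}\le\|2a^+\|_{\ell^p(Z_\tau)}$ for all $\tau$. By Theorem
\ref{Bochner}, $a^-=T(2a^+)$ with $T$ of norm at most $1$. Thus
\[
\mu^-(\Sigma)^{1/p}\le2\|a^-\|_{\ell^p(Z)}\le4C\|a^+\|_{\ell^p(Z)}
\le4C\mu^+(\Sigma)^{1/p}.
\]
Together with (\ref{mass}), this forces $\mu=0$, a contradiction.
\end{proof}

A representation of $Z$ as a subquotient of $L^p$ need have no connection with
the couple, or even with the lattice structure of $Z$. We show next that, away
from the endpoints, any such representation is enough.

\begin{lemma}\label{diag}
Let $D_n:L^p(\mu)\to L^p(\nu)$, for $0\le n\le N$, and suppose that
$DF=(D_nF_n)_n$ has norm at most $1$ from $L^p(\mu;\ell^2)$ to
$L^p(\nu;\ell^2)$. Then $\|DF\|_{L^p(Z)}\le c_p\kappa_p(Z)\|F\|_{L^p(Z)}$ for
every sequence lattice $Z$ with $\kappa_p(Z)<\infty$.
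\end{lemma}
\begin{proof}
Let $\varepsilon_n$ be the Rademacher functions on $[0,1]$. For
$h\in L^p(\mu\times dt)$ put $h_n=\int_0^1h(\cdot,t)\varepsilon_n(t)\,dt$ and
$\widetilde Dh=\sum_n\varepsilon_nD_nh_n$. By Khintchine's inequality and its
dual, the scalar operator $\widetilde D$ has norm at most $c_p$. So it has norm
at most $c_p\kappa_p(Z)$ on functions with values in $(\C^{N+1},\|\cdot\|_Z)$.
It takes $(\varepsilon_nF_n)_n$ to $(\varepsilon_nD_nF_n)_n$, and signs do not
affect the norm of $Z$.
\end{proof}

We will apply the lemma to each diagonal of an operator matrix, a device
familiar from the method of orbits \cite{O}. The condition needed to sum the
diagonals is that, for some $M$ and some $s_0<\sigma_0\le\sigma_1<s_1$,
\begin{equation}\label{shift}
\|S^r\|_{Z\to Z}\le M\max(2^{r\sigma_0},2^{r\sigma_1}),\quad r\in\Z.
\end{equation}
It gives $M^{-1}2^{n\sigma_0}\le\|e_n\|_Z/\|e_0\|_Z\le M2^{n\sigma_1}$, so that
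$\ell^2_{s_1}\subseteq Z\subseteq\ell^2_{s_0}$.

\begin{theorem}\label{SQ}
Suppose $\kappa_p(Z)<\infty$ and $Z$ satisfies {\rm(\ref{shift})}. If
$T:\bL(\mu)\to\bL(\nu)$ has norm at most $1$ then
\[
\|TF\|_{L^p(Z)}\le cM\kappa_p(Z)\|F\|_{L^p(Z)},\quad F\in L^p(\mu;\ell^2_{s_0}),
\]
where $c$ depends only on $p$, $\sigma_0-s_0$ and $s_1-\sigma_1$.
\end{theorem}
\begin{proof}
Let $T_{mn}:L^p(\mu)\to L^p(\nu)$ be the entries of $T$, and put
$D^{(r)}F=(T_{n+r,n}F_n)_n$. Let $U_t$ multiply the $n$th coordinate by
$e^{int}$. If $F$ has finitely many non-zero coordinates then
\[
S^rD^{(r)}F=\frac1{2\pi}\int_0^{2\pi}e^{-irt}U_tTU_{-t}F\,dt.
\]
Hence $2^{rs_j}\|D^{(r)}F\|_{L^p(\ell^2_{s_j})}\le\|F\|_{L^p(\ell^2_{s_j})}$ for
$j=0,1$. A diagonal operator commutes with weights, so
\begin{equation}\label{decay}
\|D^{(r)}\|_{L^p(\ell^2)\to L^p(\ell^2)}\le\min(2^{-rs_0},2^{-rs_1}).
\end{equation}
In each coordinate $TF=\sum_rS^rD^{(r)}F$, and the sum is finite. Lemma
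\ref{diag}, (\ref{shift}) and (\ref{decay}) give the required inequality, with
\[
c=c_p\Big(\sum_{r\ge0}2^{-r(s_1-\sigma_1)}+\sum_{r<0}2^{r(\sigma_0-s_0)}\Big).
\]
For general $F$, apply this to $\pi_NF$ and pass to the limit as in Theorem
\ref{mtype}\ref{dir}.
\end{proof}

The maps $\Delta$ and $R$ make $\bH$ a retract of $\bL(\R^d)$. We also need
$\bL(\Z^d)$ to be a retract of $\bH$. Choose $\theta$, with $\hat\theta$ smooth
and supported in $|\zeta|<1/4$, and $h>0$, such that the functions
$\theta_k=\theta(\cdot-hk)$, $k\in\Z^d$, are orthonormal. This is possible for
large $h$, since it only requires $\sum_k|\hat\theta(\zeta+2\pi k/h)|^2$ to be a
suitable constant. Put
\[
E_kb=\theta_k\sum_nb_ne^{i2^nx_1},\qquad
P_kf=\big(\langle f,e^{i2^nx_1}\theta_k\rangle\big)_n,
\]
and let $Ea=\sum_kE_ka_k$ and $Pf=(P_kf)_k$.

\begin{lemma}\label{EP}
For all real $s$ the maps $E:\ell^p(\ell^2_s)\to H^s_p$ and
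$P:H^s_p\to\ell^p(\ell^2_s)$ are bounded, and $PE$ is the identity. Moreover,
$\|Ea\|_{F_p(Z)}\approx\|a\|_{\ell^p(Z)}$, with constants independent of $Z$.
\end{lemma}
\begin{proof}
Let $Ua=\sum_ka_k\theta_k$ and $U^*F=(\int F\overline{\theta_k})_k$. By Schur's
test these maps are bounded between $\ell^p(W)$ and $L^p(W)$, uniformly over all
Banach spaces $W$, and $U^*U$ is the identity. Let $Q$ multiply the $n$th
coordinate by $e^{i2^nx_1}$. On the spectrum of $e^{i2^nx_1}\theta_k$ we have
$\varphi_n=1$, and $\varphi_m=0$ for $m\ne n$. Therefore $E=RQU$,
$\Delta E=QU$ and $P=U^*Q^{-1}\Delta$. The assertions follow.
\end{proof}

\section{Concerning the Interpolation Spaces of Sobolev Couples}\label{main}

For $p=2$, Sedaev's theorem says that the $K$-functional determines the orbits
of $\bH$. Theorem \ref{orbits} is the substitute for general $p$. Theorems
\ref{all} and \ref{scale} then describe the interpolation spaces of the couple
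and of the scale. Theorems \ref{TL} and \ref{local} identify the spaces that
play the part taken by the H\"ormander spaces in \cite{MM}.

Let $\mathcal M$ be the family of all the lattices $Z_\tau$, and abbreviate
$\|f\|_{F_p(Z_\tau)}$ to $\|f\|_\tau$.

\begin{theorem}\label{orbits}
There is a constant $c=c(d,p,s_0,s_1)$ such that the following hold for all
$f,g\in H^{s_0}_p$.
\begin{enumerate}
\item\label{nec} If $T:\bH\to\bH$ has norm at most $1$ then
$\|Tf\|_\tau\le c\|f\|_\tau$ for all $\tau$.
\item\label{suf} If $\|g\|_\tau\le\|f\|_\tau$ for all $\tau$ then $g=Tf$ for some
$T:\bH\to\bH$ of norm at most $c$.
\end{enumerate}
\end{theorem}
\begin{proof}
For \ref{nec}, apply Theorem \ref{Bochner} to a multiple of $\Delta TR$, which
takes $\Delta f$ to $\Delta Tf$. For \ref{suf}, the same theorem gives an
operator $T'$ on $\bL(\R^d)$, of norm at most $1$, with $T'\Delta f=\Delta g$.
Take $T=RT'\Delta$.
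\end{proof}

Part \ref{param} below corresponds to the Brudny\u\i-Krugljak description
\cite{BK} of the interpolation spaces of a Calder\'on-Mityagin couple.

\begin{theorem}\label{all}
For an intermediate space $X$ of $\bH$ the following are equivalent:
\begin{enumerate}
\item\label{int} $X$ is an interpolation space for $\bH$.
\item\label{mono} $X$ is $\mathcal M$-monotone.
\item\label{param} There is a quasi-normed ideal space $\Phi$ of functions of
$\tau$ such that $X$ consists of those $f\in H^{s_0}_p$ for which
$\tau\mapsto\|f\|_\tau$ is in $\Phi$, and
$\|f\|_X\approx\big\|\,\|f\|_\tau\big\|_\Phi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly \ref{param} implies \ref{mono}, and \ref{mono} implies \ref{int} by
Theorem \ref{orbits}\ref{nec}. Assume \ref{int} and define
\[
\|\omega\|_\Phi=\inf\Big\{\sum_{i=1}^n\|f_i\|_X:\ n\ge1,\ f_i\in X,\
|\omega(\tau)|^p\le\sum_{i=1}^n\|f_i\|_\tau^p\text{ for all }\tau\Big\}.
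\]
This is homogeneous and monotone, and it satisfies the triangle inequality up to
a factor $2$. It vanishes only at $0$, because $\|f\|_\tau\le c_\tau\|f\|_X$.
Also, $\big\|\,\|f\|_\tau\big\|_\Phi\le\|f\|_X$ for $f\in X$.

Now suppose $\|g\|_\tau^p\le\sum_i\|f_i\|_\tau^p$ for all $\tau$. Regard
$(\Delta f_1,\dots,\Delta f_n)$ as a single function on the disjoint union of
$n$ copies of $\R^d$. By Theorem \ref{Bochner} an operator of norm at most $1$
takes it to $\Delta g$. Restrict this operator to each copy and compose with
$\Delta$ and $R$. We obtain $g=\sum_iT_if_i$, where each $T_i:\bH\to\bH$ has norm
at most $c$. So $g\in X$ and $\|g\|_X\le C\sum_i\|f_i\|_X$, which proves
\ref{param}.
\end{proof}

As in \cite{MM}, an \emph{interpolation space of the Sobolev scale} is an
interpolation space for some couple $(H^{s_0}_p,H^{s_1}_p)$. These spaces can be
described without matrices. For $\sigma_0<\sigma_1$, let
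$\mathcal Q_p(\sigma_0,\sigma_1)$ be the family of all sequence lattices $Z$ with
\[
\kappa_p(Z)=1\quad\text{and}\quad
\|S^r\|_{Z\to Z}\le\max(2^{r\sigma_0},2^{r\sigma_1}),\quad r\in\Z.
\]

\begin{theorem}\label{scale}
Let $X$ be an intermediate space of $(H^{\sigma_0}_p,H^{\sigma_1}_p)$.
\begin{enumerate}
\item\label{sc1} If $X$ is an interpolation space for
$(H^{\sigma_0}_p,H^{\sigma_1}_p)$ then it is
$\mathcal Q_p(\sigma_0,\sigma_1)$-monotone.
\item\label{sc2} If $X$ is $\mathcal Q_p(\sigma_0,\sigma_1)$-monotone then it is
an interpolation space for $(H^{s_0}_p,H^{s_1}_p)$ whenever $s_0<\sigma_0$ and
$\sigma_1<s_1$.
\end{enumerate}
Thus the interpolation spaces of the Sobolev scale are exactly the spaces that,
for some $\sigma_0<\sigma_1$, are intermediate for
$(H^{\sigma_0}_p,H^{\sigma_1}_p)$ and
$\mathcal Q_p(\sigma_0,\sigma_1)$-monotone.
\end{theorem}
\begin{proof}
By (\ref{Ztau}), the family $\mathcal M$ formed with $\sigma_0$ and $\sigma_1$ is
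contained in $\mathcal Q_p(\sigma_0,\sigma_1)$. So \ref{sc1} follows from Theorem
\ref{all}. For \ref{sc2}, let $T$ have norm at most $1$ on $\bH$ and let
$f\in X$. Theorem \ref{SQ}, applied to $\Delta TR$, gives
$\|Tf\|_{F_p(Z)}\le\|cf\|_{F_p(Z)}$ with a single constant $c$ for all
$Z\in\mathcal Q_p(\sigma_0,\sigma_1)$. Hence $Tf\in X$ and
$\|Tf\|_X\le cC\|f\|_X$.
\end{proof}

Next we determine which of the spaces $F_p(Z)$ are interpolation spaces.

\begin{theorem}\label{TL}
Let $Z$ be a sequence lattice with
$\ell^2_{s_1}\subseteq Z\subseteq\ell^2_{s_0}$, and consider these statements.
\begin{enumerate}
\item\label{T1} $F_p(Z)$ is an interpolation space for $\bH$.
\item\label{T2} $Z$ is of matrix type.
\item\label{T3} $\kappa_p(Z)<\infty$.
\end{enumerate}
Then \ref{T1} and \ref{T2} are equivalent and imply \ref{T3}. If $Z$ satisfies
{\rm(\ref{shift})}, all three are equivalent.
\end{theorem}
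\begin{proof}
Assume \ref{T1} and let $T$ have norm at most $1$ on $\bL(\Z^d)$. The operator
$ETP$ on $\bH$ takes $Ea$ to $ETa$, so Lemma \ref{EP} gives
$\|Ta\|_{\ell^p(Z)}\le C\|a\|_{\ell^p(Z)}$. Theorem \ref{mtype}\ref{conv} yields
\ref{T2}. By (\ref{Ztau}), \ref{T2} implies \ref{T3}.

Now let $T$ be an operator on $\bH$. Applying Theorem \ref{mtype}\ref{dir} to
$\Delta TR$ shows that \ref{T2} implies \ref{T1}. Applying Theorem \ref{SQ}
instead shows that \ref{T3} and (\ref{shift}) imply \ref{T1}.
\end{proof}

Fix a real $\chi\in C_c^\infty(\R^d)$ with $\sum_l\chi_l=1$. We call an
interpolation space $X$ for $\bH$ \emph{local} if
\[
\|f\|_X\approx\Big(\sum_{l\in\Z^d}\|\chi_lf\|_X^p\Big)^{1/p},
\quad f\in H^{s_1}_p.
\]

\begin{theorem}\label{local}
An interpolation space $X$ for $\bH$ is local if and only if there is a sequence
lattice $Z$ of matrix type such that $\|f\|_X\approx\|f\|_{F_p(Z)}$ for all
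$f\in H^{s_1}_p$.
\end{theorem}
\begin{proof}
Choose a real $\eta\in C_c^\infty(\R^d)$ with $\eta\chi=\chi$. The operators
\[
F\mapsto(\Delta(\chi_lRF))_l\quad\text{and}\quad
(F_l)\mapsto\Delta\sum_l\eta_lRF_l
\]
are bounded between $\bL(\R^d)$ and $\bL(\Z^d\times\R^d)$, and they interchange
$\Delta f$ and $(\Delta(\chi_lf))_l$. So the condition is sufficient, by Theorem
\ref{mtype}\ref{dir}.

Suppose that $X$ is local. For finitely supported $b$ put
$\|b\|_Z=\sup\|E_0(\epsilon b)\|_X$, the supremum being over all sequences with
$|\epsilon_n|\le1$. This defines a sequence lattice, and
$\|b\|_Z\le c\|b\|_{\ell^2_{s_1}}$. Let $V:(\ell^2_{s_0},\ell^2_{s_1})\to\bH$ and
$V':\bH\to(\ell^2_{s_0},\ell^2_{s_1})$ have norm at most $\delta$. Applying the
interpolation property of $X$ to $VP_0$ and to $E_0\epsilon\pi_NV'$ gives
\begin{equation}\label{transfer}
\|Vb\|_X\le c\delta\|b\|_Z\quad\text{and}\quad\|V'f\|_Z\le c\delta\|f\|_X.
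\end{equation}

We claim that $b\mapsto\chi_lE_kb$ and $f\mapsto P_k(\eta_lf)$ have norm at most
$c\delta_{kl}$, where $\delta_{kl}=(1+|l-hk|)^{-d-1}$. Let $\Theta$ be a Schwartz
function with spectrum in $|\zeta|<1/4$ and no zeros on the support of $\eta$. As
in Lemma \ref{EP}, the map $b\mapsto\Theta(\cdot-l)\sum_nb_ne^{i2^nx_1}$ is
bounded from $\ell^2_s$ to $H^s_p$, uniformly in $l$. The map $\chi_lE_k$ is this
map followed by multiplication by $\chi_l\theta_k/\Theta(\cdot-l)$. That function
and each of its derivatives are $O(\delta_{kl})$, which proves the first half of
the claim. The same argument applies to $\eta_lE_k:\ell^2_{-s}\to H^{-s}_{p'}$,
and taking adjoints proves the second half.

Let $a\in\ell^p(\Z^d;\C^{N+1})$ and $f=Ea$. Then $\chi_lf=\sum_k\chi_lE_ka_k$ in
$H^{s_1}_p$, and $a_k=\sum_lP_k(\eta_l\chi_lf)$ in $\ell^2_{s_1}$. By
(\ref{transfer}),
\[
\|\chi_lf\|_X\le c\sum_k\delta_{kl}\|a_k\|_Z\quad\text{and}\quad
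\|a_k\|_Z\le c\sum_l\delta_{kl}\|\chi_lf\|_X.
\]
Schur's test and the locality of $X$ now give
\begin{equation}\label{EX}
\|Ea\|_X\approx\|a\|_{\ell^p(Z)},
\end{equation}
with constants independent of $N$. Using the operators $ETP$ as in the proof of
Theorem \ref{TL}, we conclude from (\ref{EX}) and Theorem \ref{mtype}\ref{conv}
that $Z$ is of matrix type.

Finally, let $f\in H^{s_1}_p$ have compact spectrum, and apply Lemma
\ref{discrete} to $\Delta f$ to get a sequence $a$. By Lemma \ref{EP},
$\|f\|_\tau\approx\|Ea\|_\tau$ uniformly in $\tau$. Theorem \ref{all} and
(\ref{EX}) give
\[
\|f\|_X\approx\|Ea\|_X\approx\|a\|_{\ell^p(Z)}\approx\|f\|_{F_p(Z)}.
\]
Such $f$ are dense in $H^{s_1}_p$, and both outer norms are continuous there.
\end{proof}

\begin{corollary}
\begin{enumerate}
\item\label{Fpq} If $s_0<s<s_1$ and $1\le q\le\infty$, then $F^s_{p,q}$ is an
interpolation space for $\bH$ if and only if $\min(p,2)\le q\le\max(p,2)$.
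\item\label{p2} If $p=2$, the norm of every local interpolation space is
equivalent on $H^{s_1}_2$ to a H\"ormander norm $\|\cdot\|_{F_2(\ell^2(w))}$.
\end{enumerate}
\end{corollary}
\begin{proof}
For $q$ in the stated range, $\ell^q$ is a subspace or a quotient of $L^p$, by
stable random variables and duality. For other $q$, $\kappa_p(\ell^q)=\infty$,
because a subquotient of $L^p$ has type $\min(p,2)$ and its dual has type
$\min(p',2)$. So \ref{Fpq} follows from Theorem \ref{TL}. If $p=2$, each
$Z_\tau$ is a Hilbert space in which the $e_n$ are orthogonal. A lattice of
matrix type is then equivalent to $\ell^2(w)$ with $w_n=\|e_n\|_Z$, and Theorem
\ref{local} gives \ref{p2}.
\end{proof}

Every lattice that is a subquotient of $L^p$ appears in this classification.

\begin{proposition}\label{universal}
Let $Y$ be a sequence lattice with $\|e_i\|_Y=1$ for all $i$ and
$\kappa_p(Y)<\infty$. Let $s_0<s<s_1$. There is an interpolation space $F_p(Z)$
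for $\bH$ such that the vectors $2^{-ns}e_n$, $n=1,2,4,\dots$, of $Z$ are
equivalent to the unit vectors of $Y$.
\end{proposition}
\begin{proof}
Choose $\delta>0$ with $s_0<s-\delta<s+\delta<s_1$. Write $a'_n=2^{ns}a_n$ and
put
\[
\|a\|_Z^p=\sum_{r\in\Z}2^{-p\delta|r|}\big\|(a'_{2^i+r})_{i\ge0}\big\|_Y^p.
\]
Subquotients are stable under $\ell^p$-sums, so $\kappa_p(Z)\le\kappa_p(Y)$.
Also $\|S^r\|_{Z\to Z}\le2^{rs+\delta|r|}$. By Theorem \ref{TL}, $F_p(Z)$ is an
interpolation space. For $r\ne0$ the equation $2^j=2^i+r$ has at most one
solution $(i,j)$. So, if $a$ is supported on the powers of $2$, the sum is
equivalent to its term with $r=0$.
\end{proof}

\section{Extension to Unequal Exponents}\label{extension}

Theorem \ref{Bochner} does not require equal exponents or Hilbert space values.
By the method of retracts it therefore describes the orbits of many other
couples.

Let $1<p_0,p_1<\infty$ and let $(W_0,W_1)$ be a couple of reflexive spaces.
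Suppose that $J$ maps a couple $(X_0,X_1)$ boundedly to
$(L^{p_0}(\mu;W_0),L^{p_1}(\mu;W_1))$, that $J'$ is bounded in the opposite
direction, and that $J'J$ is the identity. For $f,g\in X_0+X_1$, write
$g\prec f$ if
\[
\int L(\tau,Jg(x))\,d\mu(x)\le\int L(\tau,Jf(x))\,d\mu(x)
\quad\text{for every matrix parameter }\tau.
\]

\begin{theorem}\label{general}
Let $c$ be the product of the norms of $J$ and $J'$.
\begin{enumerate}
\item If $T$ has norm at most $1$ on $(X_0,X_1)$ then $Tf\prec cf$.
\item If $g\prec f$ then $g=Tf$ for some $T$ of norm at most $c$ on $(X_0,X_1)$.
\end{enumerate}
So an intermediate space $X$ is an interpolation space if and only if $f\in X$
and $g\prec f$ imply $g\in X$.
\end{theorem}
\begin{proof}
The operator $c^{-1}JTJ'$ has norm at most $1$ and takes $J(cf)$ to $JTf$. If
$T'$ has norm at most $1$ and $T'Jf=Jg$, then $J'T'J$ has norm at most $c$ and
takes $f$ to $g$. Both parts now follow from Theorem \ref{Bochner}.
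\end{proof}

With $J=\Delta$, $J'=R$ and $W_j=\ell^{q_j}_{s_j}$, this applies to every couple
$(F^{s_0}_{p_0,q_0},F^{s_1}_{p_1,q_1})$ with $1<p_j,q_j<\infty$ and arbitrary
real $s_j$; see \cite[Chapter 2]{T}. In particular it applies to all couples
$(W^{k,p},W^{l,q})$ with $1<p,q<\infty$. Composing with Rychkov's universal
extension operator \cite{Ry} gives the same result on bounded Lipschitz domains.

One might hope to replace the matrix parameters by the familiar
Triebel-Lizorkin norms of generalized smoothness. For $p>2$ this is impossible,
even when the exponents are equal.

\begin{example}\label{example}
Let $p>2$. For every $M$ there are Schwartz functions $f$ and $g$ such that
\[
K(t,g;\bH)\le K(t,f;\bH)\quad\text{and}\quad
\|g\|_{F_p(\ell^q(w))}\le\|f\|_{F_p(\ell^q(w))}
\]
for all $t>0$, all positive weights $w$ and all $q\in[2,p]$, but every
$T:\bH\to\bH$ with $Tf=g$ has norm at least $M$.
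\end{example}
\begin{proof}
Let $k=m^2$. A \emph{line} is one of the $2k$ rows and columns of the grid
$\{1,\dots,k\}^2$. Let $F$ be the indicator of a uniformly random line. Split
$\{1,\dots,k\}$ into $m$ groups of size $m$, and form a set $I$ by choosing one
element from each group, uniformly and independently. Let $I'$ be an independent
copy of $I$, and let $G$ be the indicator of $I\times I'$.

For $1\le\rho\le p/2$ and $b_i\ge0$, Rosenthal's inequality \cite{Ro} for
independent non-negative variables gives
\[
\mathbb E\Big(\sum_{i\in I}b_i\Big)^\rho
\le C_p\Big(\Big(\frac1m\sum_ib_i\Big)^\rho+\frac1m\sum_ib_i^\rho\Big).
\]
Let $v\ge0$ be a matrix with row sums $\alpha_i$ and column sums $\beta_j$. Two
applications of this inequality bound $\mathbb E(\sum v_{ij}G_{ij})^\rho$ by
\[
C_p^2\Big(\Big(\frac1k\sum_{i,j}v_{ij}\Big)^\rho
+\frac1{m^{1+\rho}}\Big(\sum_i\alpha_i^\rho+\sum_j\beta_j^\rho\Big)
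+\frac1k\sum_{i,j}v_{ij}^\rho\Big).
\]
Each of the three terms in parentheses is at most
$k^{-1}(\sum\alpha_i^\rho+\sum\beta_j^\rho)=2\,\mathbb E(\sum v_{ij}F_{ij})^\rho$.
Taking $\rho=p/q$ and $v=w^q$, we get
\begin{equation}\label{allw}
\|G\|_{L^p(\ell^q(w))}\le c\|F\|_{L^p(\ell^q(w))},\quad 2\le q\le p.
\end{equation}

Now norm the functions on the grid by
\[
\|a\|_Z=\inf\Big\{\Big(\sum_\lambda\|a^\lambda\|_2^p\Big)^{1/p}:\
a=\sum_\lambda a^\lambda,\ a^\lambda\text{ supported on the line }\lambda\Big\}.
\]
This lattice is a quotient of $\ell^p(\ell^2)$. Assigning each point of a line to
the other line through it shows that $\|F\|_Z\le m^{2/p}$. The set $I\times I'$
meets $2m$ lines, each in $m$ points. So H\"older's inequality gives
$m^2\le m^{1/2}(2m)^{1/p'}\|G\|_Z$, and hence $\|G\|_Z\ge\frac12m^{1/2+1/p}$.

Multiply each value of $F$ and of $G$ by the $p$th root of its probability. In
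this way we regard them as finitely supported sequences on $\Z^d$, with the same
norms. Identify the grid with the coordinates
$n=\Lambda,2\Lambda,\dots,k^2\Lambda$. Let $s=(s_0+s_1)/2$ and
$\delta=(s_1-s_0)/2$, and put $F'_n=2^{-ns}F_n$ and $G'_n=2^{-ns}G_n$. Set
$f=EF'$ and $g=\epsilon EG'$. The functional $K(t,\cdot\,;\bH)$ is equivalent,
uniformly in $t$, to the norm of $F_p(\ell^2(w))$ with
$w_n=\min(2^{ns_0},t2^{ns_1})$. So, by (\ref{allw}) and Lemma \ref{EP}, the
stated inequalities hold for some $\epsilon>0$ independent of $m$ and $\Lambda$.

Suppose $Tf=g$. Then $T'=\epsilon^{-1}PTE$ takes $F'$ to $G'$, so
$G_n=\sum_{n'}2^{(n-n')s}T'_{nn'}F_{n'}$. By (\ref{decay}) and Lemma \ref{diag},
the terms with $n'=n$ together have norm at most $c\|T\|m^{2/p}$ in $\ell^p(Z)$.
There are fewer than $k^4$ other terms, and by (\ref{decay}) each has norm at
most $c\|T\|2^{-\delta\Lambda}$. Choosing $\Lambda$ with
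$k^42^{-\delta\Lambda}\le1$, we obtain
\[
\tfrac12m^{1/2+1/p}\le2c\|T\|m^{2/p}.
\]
Since $p>2$, this gives $\|T\|\ge M$ when $m$ is large.
\end{proof}

\end{document}
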